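# A Short Proof that Emptiness of Register Set Automata Is Ackermann-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Register set automata (RSAs) are automata over data words whose registers hold sets of values. Havlena, Holík, Lengál, Vašák, and Gulčíková proved that their emptiness problem is $\mathbf F_\omega$-complete by two reductions, to and from coverability in transfer Petri nets. We give a short direct proof. For the upper bound, we cut a segment out of any accepting run that is too long. For the lower bound, one extra register lets an RSA perform a counter decrement exactly and in a single step. The proof uses neither Petri nets nor a length function theorem. The only complexity result it imports is the generic complete problem of the class.

## 1 Introduction

Regexes with backreferences are usually matched by backtracking, which can be slow enough to enable denial-of-service attacks. *Register set automata* were proposed in [1] as a deterministic basis for matching a class of such regexes. They extend register automata [2] by letting each register store a set of data values. The central decidability theorem of [1], on which its language inclusion test rests, states that emptiness of RSAs is $\mathbf F_\omega$-complete.

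The proof in [1] has three layers:

- An RSA is compiled into a transfer Petri net whose places are the regions of the Venn diagram of the registers.
- A net is compiled back into an RSA. Since registers do not support deletion, tokens are removed by a lossy copying loop.
- Coverability in these nets is $\mathbf F_\omega$-complete. This is cited from [3], and rests in turn on a length function theorem for Dickson's lemma [4] and a simulation of bounded Minsky machines [5].

In this paper, we replace all three layers by two short arguments.

**Contribution.** The simplification comes from the following points.

1. We count only the data values that a run *has yet to read*. This gives a pumping argument on the automaton itself, in which register updates need no translation.
2. We bound the resulting sequence of vectors by one pigeonhole induction, in place of the length function theorem.
3. We decrement a counter by *marking* a value as used. Every counter instruction then becomes one transition, and a pair of two-line recursive programs completes the hardness proof.

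The overall schemes of both bounds are classical. Section 5 says what is taken from where.

## 2 Preliminaries

**Numbers and Words.** Let $\mathbb N=\{0,1,\dots\}$. Vectors are compared componentwise, and $h^j$ is the $j$-fold iterate of a function $h$. We fix a finite nonempty alphabet $\Sigma$ and an infinite data domain $\mathbb D$. A *data word* is an element of $(\Sigma\times\mathbb D)^*$.

**The Class $\mathbf F_\omega$ [6].** The fast-growing functions are
$$F_0(x)=x+1,\qquad F_{k+1}(x)=F_k^{x+1}(x),\qquad F_\omega(x)=F_{x+1}(x).$$
The value $F_k(x)$ exceeds $x$ and is monotone in both $k$ and $x$. Also, $F_2(x)=2^{x+1}(x+1)-1\ge 2^x$. The class $\mathbf F_\omega$ consists of the problems decidable in deterministic time $F_\omega(p(n))$ for some primitive recursive $p$. It is closed under complement. Hardness refers to primitive recursive many-one reductions.

**Minsky Machines.** A Minsky machine has finitely many counters, initially zero, which it can increment, decrement, and test for zero. The textbook simulation of Turing machines by Minsky machines turns the definition of $\mathbf F_\omega$ into the following statement.

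**Fact 1** ([6, Section 2.3.2]). *The following problem is $\mathbf F_\omega$-hard: given a deterministic Minsky machine $M$ whose counters never sum to more than $F_\omega(|M|)$, decide whether $M$ halts.*

We may assume that $M$ empties its counters before halting, since appending the necessary loops preserves the bound.

## 3 Register Set Automata

An *RSA* [1] is a tuple $\mathcal A=(Q,\mathbf R,\Delta,Q_I,Q_F)$ with finite sets $Q$ of states and $\mathbf R$ of registers, and with initial and final states $Q_I,Q_F\subseteq Q$. A transition in $\Delta$ has the form $(q,a,g^\in,g^\notin,\mathit{up},q')$, where $q,q'\in Q$, $a\in\Sigma$, the *guards* $g^\in,g^\notin\subseteq\mathbf R$ are disjoint, and $\mathit{up}\colon\mathbf R\to2^{\mathbf R\cup\{\mathit{in}\}}$ is the *update*.

A *configuration* is a pair $(q,f)$ with $q\in Q$ and $f\colon\mathbf R\to2^{\mathbb D}$. The *type* of a value $e$ under $f$ is the set $f\langle e\rangle=\{r\in\mathbf R\mid e\in f(r)\}$. The transition above can read $(a,d)$ in $(q,f)$ if $g^\in\subseteq f\langle d\rangle$ and $g^\notin\cap f\langle d\rangle=\emptyset$. It leads to $(q',f')$, where
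$$f'(r)=\bigcup_{r'\in\mathit{up}(r)\cap\mathbf R}f(r')\ \cup\ \{d\mid\mathit{in}\in\mathit{up}(r)\}.$$
A run is *accepting* if it starts in an initial state with all registers empty and ends in a final state. The language $\mathcal L(\mathcal A)$ consists of the words that have an accepting run. We write updates as assignments and omit the registers that do not change.

The following is immediate from the definition of a step.

**Fact 2.** *Fix a transition reading a value $d$. Whether its guards hold depends only on the type of $d$. The new type of any value $e$ depends only on its old type and on whether $e=d$.*

**Example 1.** Take one state, both initial and final, and two registers $r$ and $u$. On the letter $a$, require $\mathit{in}\notin r$ and add $\mathit{in}$ to $r$. On the letter $b$, require $\mathit{in}\in r$ and $\mathit{in}\notin u$, and add $\mathit{in}$ to $u$. Nothing is ever deleted, yet $|r\setminus u|$ behaves as a counter that $a$ increments and $b$ decrements.

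## 4 Emptiness of Register Set Automata

**Theorem 1** ([1]). *Emptiness of RSAs is decidable and $\mathbf F_\omega$-complete.*

We prove membership in Lemma 1 and hardness in Lemma 2.

### 4.1 The Upper Bound

**Lemma 1.** *Let $m=2^{|\mathbf R|}$. If $\mathcal L(\mathcal A)\ne\emptyset$, then $\mathcal A$ accepts a word of length less than $F_{2m+2}(|Q|)$. Consequently, emptiness of RSAs is in $\mathbf F_\omega$.*

*Proof.* Take an accepting run of minimum length $n$ and index it *from the end*. For $0\le t\le n$, let $(q_t,f_t)$ be the configuration in which $t$ letters remain unread. Let $w_t$ be this unread suffix and $D_t$ the set of its data values. Define $v_t\in\mathbb N^m$ by
$$v_t(T)=\bigl|\{e\in D_t\mid f_t\langle e\rangle=T\}\bigr|\qquad\text{for }T\subseteq\mathbf R.$$
The entries of $v_t$ sum to at most $t$.

**Claim 1.** *There are no $s<t$ with $q_s=q_t$ and $v_s\le v_t$.*

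*Proof of the claim.* Otherwise, there is an injection $\pi\colon D_s\to D_t$ with $f_t\langle\pi(e)\rangle=f_s\langle e\rangle$ for all $e\in D_s$. Execute the last $s$ transitions of the run twice in parallel: from $(q_s,f_s)$ on $w_s$, and from $(q_t,f_t)$ on the renamed word $\pi(w_s)$.

By Fact 2 and injectivity of $\pi$, each step preserves the property that every $e\in D_s$ has the same type in the first execution as $\pi(e)$ has in the second. So the second execution also passes all guards and reaches a final state. Prefixing it with the first $n-t$ steps of the run gives an accepting run of length $n-t+s<n$, a contradiction. ◁

A *pattern* is a pair $(q,p)\in Q\times(\mathbb N\cup\{*\})^m$. A pair $(q,v)$ *matches* it if $v$ agrees with $p$ on all coordinates that are not stars. We build sets of patterns $P_t$ such that
$$(q_j,v_j)\text{ matches a pattern in }P_t\text{ whenever }t\le j\le n.\tag{1}$$
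Let $P_0=Q\times\{(*,\dots,*)\}$. In *round* $t$, for $t=0,\dots,n$, we obtain $P_{t+1}$ from $P_t$ as follows.

- Delete one pattern matched by $(q_t,v_t)$.
- Add all patterns that arise from it by replacing one star, at some coordinate $T$, by a number smaller than $v_t(T)$.

This preserves (1). Indeed, suppose that $j>t$ and $(q_j,v_j)$ matches the deleted pattern. By Claim 1, $v_j(T)<v_t(T)$ for some $T$. Both vectors agree with the pattern outside its stars, so $T$ carries a star, and $(q_j,v_j)$ matches an added pattern.

The *rank* of a round is the number of stars in the pattern it deletes. Round $t$ adds at most $t$ patterns, each with one star fewer than its rank. Hence
$$|P_t|\le|Q|+t^2<(t+1)^2\qquad\text{for }t\ge|Q|.\tag{2}$$

**Claim 2.** *If $t\ge|Q|$ and $F_{2k}(t)\le n$, then some round in the interval $[t,F_{2k}(t))$ has rank at least $k$.*

*Proof of the claim.* We use induction on $k$. For $k=0$, take round $t$.

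For the step, note that $F_{2k+2}(t)$ is computed by $t+1$ applications of $F_{2k+1}$, each of which consists of at least $t+1$ applications of $F_{2k}$. So $[t,F_{2k+2}(t))$ contains $(t+1)^2$ disjoint intervals of the form $[j,F_{2k}(j))$. By the induction hypothesis, each contains a round of rank at least $k$.

Suppose that no round in $[t,F_{2k+2}(t))$ has rank above $k$. Then these rounds delete at least $(t+1)^2$ patterns with exactly $k$ stars and add none. This contradicts (2). ◁

No round has rank $m+1$, so Claim 2 with $t=|Q|$ gives $n<F_{2m+2}(|Q|)$.

To decide emptiness, let $x=|\mathcal A|+2m+1$ and $B=F_\omega(x)\ge F_{2m+2}(|Q|)$. Unfolding the definition computes $B$ in time polynomial in $B$. Up to renaming, a run shorter than $B$ uses only values from a fixed $B$-element set, so we can try all such runs in time $2^{B^{O(1)}}$. For $y\ge1$ we have
$$F_\omega(y+1)\ge F_{y+1}(F_{y+1}(y))\ge2^{F_\omega(y)}.$$
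The total time is therefore at most $F_\omega(x+O(1))$, and $x$ is only exponential in $|\mathcal A|$. ∎

### 4.2 The Lower Bound

**Lemma 2.** *Emptiness of RSAs is $\mathbf F_\omega$-hard, already over a one-letter alphabet.*

*Proof.* A *program* is a finite directed graph with an entry and an exit, whose edges carry the instructions in the left column below. Counters range over $\mathbb N$, and a decrement blocks at zero. The *move* $c\Leftarrow c'$, for $c\ne c'$, overwrites $c$ with the value of $c'$ and sets $c'$ to zero. A program *succeeds* if it can get from the entry, with all counters zero, to the exit.

We turn a program into an RSA with the same graph, whose initial state is the entry and whose final state is the exit. It has a register $r_c$ for each counter $c$ and one register $u$ for used values.

| Instruction | Guard | Update |
|---|---|---|
| skip | none | none |
| $\mathsf{inc}\,c$ | $\mathit{in}$ is in no register | $r_c\gets r_c\cup\{\mathit{in}\}$ |
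| $\mathsf{dec}\,c$ | $\mathit{in}\in r_c$ and $\mathit{in}\notin u$ | $u\gets u\cup\{\mathit{in}\}$ |
| $c:=0$ | none | $r_c\gets\emptyset$ |
| $c\Leftarrow c'$ | none | $r_c\gets r_{c'}$, $\ r_{c'}\gets\emptyset$ |

All registers stay finite, and the registers $r_c$ stay pairwise disjoint. Regard $|r_c\setminus u|$ as the value of $c$. Then a transition can read some data value exactly when its instruction is enabled, and it has exactly the effect of the instruction. So the RSA is nonempty iff the program succeeds. It remains to turn a machine $M$ as in Fact 1 into a program that succeeds iff $M$ halts.

We use the following variant of Ackermann's function:
$$G_0(x)=x+2,\qquad G_{k+1}(x)=G_k^x(1).$$
By induction on $k$, each $G_k$ is increasing and satisfies $G_k(x)\ge x+2$ for $x\ge1$, whence $G_k^x(1)\ge2x+1$. Moreover,
$$2F_k(x)+1\le G_k(2x+1).\tag{3}$$
This is an equality for $k=0$. Applying it $x+1$ times for $k$ gives it for $k+1$:
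$$2F_k^{x+1}(x)+1\le G_k^{x+1}(2x+1)\le G_k^{x+1}(G_k^x(1))=G_{k+1}(2x+1).$$

We write ";" for sequencing and $(\cdot)^*$ for a loop executed any number of times. Define programs over a *budget* counter $b$ and auxiliary counters $c_0,c_1,\dots$ by
$$
\begin{aligned}
\mathsf{Up}_0&=\mathsf{inc}\,b;\ \mathsf{inc}\,b,
&\mathsf{Up}_{k+1}&=c_k\Leftarrow b;\ \mathsf{inc}\,b;\ (\mathsf{dec}\,c_k;\ \mathsf{Up}_k)^*,\\
\mathsf{Down}_0&=\mathsf{dec}\,b;\ \mathsf{dec}\,b,
&\mathsf{Down}_{k+1}&=c_k:=0;\ (\mathsf{Down}_k;\ \mathsf{inc}\,c_k)^*;\ \mathsf{dec}\,b;\ b\Leftarrow c_k.
\end{aligned}
$$
The programs $\mathsf{Up}_k$ and $\mathsf{Down}_k$ have size $O(k+1)$ and touch only $b,c_0,\dots,c_{k-1}$.

**Claim 3.** *Whatever the other counters hold, the following are true.*

1. *Starting with $b=x$, the largest value of $b$ with which $\mathsf{Up}_k$ can end is $G_k(x)$.*
2. *The smallest value of $b$ from which $\mathsf{Down}_k$ can end with $b=x$ is $G_k(x)$.*

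*Proof of the claim.* Both parts are clear for $k=0$. Assume them for $k$.

The loop of $\mathsf{Up}_{k+1}$ starts with $b=1$ and can run any number $j\le x$ of times. By monotonicity, the largest result of $j$ iterations is $G_k^j(1)$, which is greatest for $j=x$.

The program $\mathsf{Down}_{k+1}$ ends with $b=x$ iff its loop runs exactly $x$ times and leaves $b\ge1$. Going backwards through the iterations, monotonicity shows that the smallest starting value allowing this is $G_k^x(1)$. ◁

Let $\mathsf{Sim}$ be the control graph of $M$, with its halting state as the exit and its own counters kept separate from $b$ and the $c_i$. We replace

- each increment of a counter $y$ by $\mathsf{dec}\,b;\ \mathsf{inc}\,y$,
- each decrement of $y$ by $\mathsf{dec}\,y;\ \mathsf{inc}\,b$, and
- each test "$y=0$" by $y:=0$.

Let $S$ be the sum of $b$ and the counters of $M$. The first two replacements preserve $S$. The third preserves $S$ if $y$ is indeed zero, and strictly decreases it otherwise.

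Put $k=|M|+1$, $z=2|M|+1$, and $N=G_k(z)$. By (3), $N\ge F_\omega(|M|)$. Our program, constructible in polynomial time, is
$$(\mathsf{inc}\,b)^z;\quad\mathsf{Up}_k;\quad\mathsf{Sim};\quad\mathsf{Down}_k;\quad(\mathsf{dec}\,b)^z.$$

**Claim 4.** *This program succeeds iff $M$ halts.*

*Proof of the claim.* ($\Leftarrow$) Let $\mathsf{Up}_k$ produce $b=N$, and let $\mathsf{Sim}$ follow the run of $M$. The counters of $M$ never sum to more than $N$, so no decrement of $b$ blocks. They end at zero, so $b=N$ again. Then $\mathsf{Down}_k$ can return $b=z$, and the last $z$ decrements succeed.

($\Rightarrow$) Consider a successful execution. By Claim 3(1), $\mathsf{Sim}$ starts with $S\le N$. Since $\mathsf{Down}_k$ ends with $b\ge z$, Claim 3(2) shows that $\mathsf{Sim}$ ends with $S\ge b\ge G_k(z)=N$. So $S$ never decreased, and every instruction $y:=0$ in $\mathsf{Sim}$ was applied to a counter that was already zero. Hence $\mathsf{Sim}$ followed a halting run of $M$. ◁

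By Fact 1, nonemptiness is $\mathbf F_\omega$-hard. So is emptiness, as the class is closed under complement. ∎

Lemmas 1 and 2 together prove Theorem 1.

**Remark.** The length bound in Lemma 1 uses nothing about transitions beyond Fact 2. It therefore also covers RSAs that can remove the current value from a register, an extension considered in [1].

## 5 Related Work

**Automata with Sets of Data Values.** Theorem 1 is due to Havlena et al. [1]. Grigore and Tzevelekos [7] had earlier proved Ackermann-completeness for history-register automata, which can delete values but cannot unite registers. Both works count data values by type in order to build a counter system. We use the same types, but only to compare two positions of one run.

Pairing increments with decrements through data values is a standard device [8]. Sets of consumed values appear in examples of [7] and of Guha, Manuel, and Rishal [9], where a value is moved out of its original set. Our register $u$ achieves the same effect without deletion.

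**Bad Sequences.** Reading a shortest witness backwards as a sequence with no increasing pair is the usual way to analyse coverability; see [3] and [6, Section 3.2]. Our patterns are the regions of Figueira, Figueira, Schmitz, and Schnoebelen [4]. They go on to solve a recurrence over multisets and to locate its solution in the fast-growing hierarchy. Claim 2 replaces these steps. The price is a bound whose index is roughly twice as large, which makes no difference for $\mathbf F_\omega$.

**Ackermannian Lower Bounds.** Lemma 2 follows the scheme of Urquhart [10] and Schnoebelen [11, 5]: weakly compute a large budget, simulate a machine within it, and check it by weakly computing the inverse function. The replacement of zero tests by resets under a budget is from [5], and recursive weak computers go back to Mayr and Meyer [12]. The programs $\mathsf{Up}$ and $\mathsf{Down}$ are a compact instance of this scheme, made short by the move instruction, which RSAs provide directly.

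## 6 Conclusion and Future Work

We have derived the $\mathbf F_\omega$-completeness of RSA emptiness from two observations: a run can be shortened by renaming its unread suffix, and marking used values gives exact counters. For a fixed number of registers, our length bound is primitive recursive. Its index, however, is exponential in $|\mathbf R|$, whereas the lower bound spends one register per level of the hierarchy. We leave open which dependence is the true one.
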